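\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{On independent transversals in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a class of graphs $\cG$, let $p(\cG,\Delta)$ be the least integer $s$ such that, in every graph of $\cG$ with maximum degree at most $\Delta$, every partition of the vertices into parts of size at least $s$ has an independent transversal. Aharoni, Berger and Jo\'o conjectured that $p(\cG,\Delta) \leq \Delta+2$ for graphs with no $K_{3,3}$ minor. We prove this for every $\Delta \notin \{4,5,6\}$, and prove the bound $\Delta+3$ in the three remaining cases. We also determine $p(\cG,\Delta)$ exactly, for all large $\Delta$, in every proper minor-closed class that contains all star forests, and answer three further questions of the same authors. The proofs combine topological Hall theorems with averaging arguments.
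\end{abstract}

\section{Introduction} \label{sec:intro}

An \emph{independent transversal} of a partition $V_1, \ldots, V_m$ of the vertices of a graph is an independent set with one vertex in each part. Given a class of graphs $\cG$, we write $p(\cG,\Delta)$ for the least $s$ such that an independent transversal exists whenever the graph belongs to $\cG$, its maximum degree is at most $\Delta$, and all parts have size at least $s$.

The study of this threshold goes back to Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES}. Haxell~\cite{Haxell} proved that
\begin{equation} \label{eq:Haxell}
p(\cG,\Delta) \leq 2\Delta \quad \textrm{for every class } \cG \textrm{ and every } \Delta \geq 1,
\end{equation}
and Szab\'o and Tardos~\cite{ST} showed that equality holds for the class of all graphs. By a theorem of Aharoni, Holzman, Howard and Spr\"ussel~\cite{AHHS},
\begin{equation} \label{eq:AHHS}
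p(\cG,\Delta) \leq 2\Delta - 1 \quad \textrm{if no graph in } \cG \textrm{ contains } K_{\Delta,\Delta}.
\end{equation}
In some classes the factor $2$ disappears. Parts of size $\Delta+1$ suffice in chordal graphs~\cite{ABZtree}, and parts of size $\Delta+2$ suffice in line graphs of simple graphs~\cite{AAB}. The eigenvalue criterion of Aharoni, Berger and Meshulam~\cite{ABM} shows that size $\Delta + \rho$ is always enough, where $\rho$ is the spectral radius of the graph. For planar graphs this is $\Delta + O(\sqrt{\Delta})$. Aharoni, Berger and Jo\'o proposed the following exact bound.

\begin{conjecture}[\cite{ABJ}] \label{conj:ABJ}
If $G$ has no $K_{3,3}$ minor, and in particular if $G$ is planar, then every partition of $V(G)$ into parts of size at least $\Delta(G)+2$ has an independent transversal.
\end{conjecture}

For $\Delta \leq 3$ the conjecture follows from~\eqref{eq:Haxell} and~\eqref{eq:AHHS}. We prove it for every $\Delta \geq 7$. For $\Delta \in \{4,5,6\}$ our bound is too large by one, and these three cases remain open.

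\begin{theorem} \label{thm:planar}
Let $\cG$ be the class of planar graphs or the class of graphs with no $K_{3,3}$ minor. Then
$$
p(\cG,\Delta) = \Delta + 2 \quad \textrm{for every } \Delta \geq 7.
$$
If $\Delta \in \{4,5,6\}$, then $\Delta+2 \leq p(\cG,\Delta) \leq \Delta+3$.
\end{theorem}

The lower bound comes from disjoint copies of $K_{2,\Delta}$. For large degrees, complete bipartite graphs govern the threshold in much greater generality. If $\cG$ is a proper minor-closed class containing all star forests, let $r(\cG)$ be the largest $r$ such that, for every $t$, the union of $t$ disjoint copies of $K_{r,t}$ belongs to $\cG$. This number is at least $1$, and it is finite because $K_{r,r}$ has a $K_r$ minor.

\begin{theorem} \label{thm:minor}
Let $\cG$ be a proper minor-closed class containing all star forests. Then, for every sufficiently large $\Delta$,
$$
p(\cG,\Delta) = \Delta + r(\cG).
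$$
\end{theorem}

Thus, for large $\Delta$, the threshold is $\Delta+1$ for outerplanar graphs, $\Delta+2$ for apex graphs and for graphs on any fixed surface, $\Delta+k$ for graphs of treewidth at most $k$, and $\Delta+h-2$ for graphs with no $K_h$ minor (here $k \geq 1$ and $h \geq 3$).

We turn to three other questions from~\cite{ABJ}, all of which can be answered with line graphs. The first is whether the bound $\Delta+1$ for chordal graphs survives if only induced cycles of length four are forbidden. Haxell and Wdowinski's examples on unions of cycles~\cite{HW} already exclude this for $\Delta=2$. Their method shows that even the leading constant is wrong.

\begin{proposition} \label{prop:C4}
For every $m \geq 1$ there is a graph with maximum degree $\Delta = 3m-1$ and no induced $C_4$, and a partition of its vertices into parts of size at least $\lceil 7(\Delta+1)/6 \rceil - 1$, with no independent transversal.
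\end{proposition}

The other two questions concern local conditions. Suppose that the edges of a $k$-uniform hypergraph are partitioned into non-empty sets $\cF_1, \ldots, \cF_m$, and let $\ell(E)$ be the number of edges other than $E$ that meet $E$. A \emph{system of disjoint representatives} consists of pairwise disjoint edges, one from each $\cF_i$. It is proved in~\cite{ABJ} that such a system exists if $|\cF_i| \geq k(\ell(E)+1)$ whenever $E \in \cF_i$. The authors ask how sharp this is, and whether $|\cF_i| \geq \ell(E)+2$ suffices for graphs. Part (i) below shows that the factor $k$ is optimal and, with $k=2$ and $d \geq 2$, that the second question has a negative answer. Part (ii) shows that an additive bound is restored by looking one step further.

\begin{proposition} \label{prop:local}
Let $k \geq 2$.
\begin{description}
\item[(i)] For every $d \geq 1$ there is a linear $k$-uniform hypergraph, partitioned as above, with no system of disjoint representatives, in which $\ell(E) \geq d$ and $|\cF_i| = k\ell(E)$ whenever $E \in \cF_i$.
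\item[(ii)] In a linear $k$-uniform hypergraph, a system of disjoint representatives exists if $|\cF_i| \geq \ell(E)+k$ whenever $E$ meets an edge of $\cF_i$.
\end{description}
\end{proposition}

\subsection{Notation}
All graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d_G(u)$ for the degree of $u$. For an edge $e=uv$, let $N_G[e]$ be the set of vertices adjacent to $u$ or to $v$; this set includes $u$ and $v$. If $u$ and $v$ have $t$ common neighbours, then
\begin{equation} \label{eq:union}
|N_G[e]| = d_G(u) + d_G(v) - t.
\end{equation}
The graph $G-e$ is obtained by deleting the edge $e$, and $G*e$ by deleting all vertices of $N_G[e]$. The largest number of vertex-disjoint copies of a graph $F$ in $G$ is denoted by $\nu_F(G)$. A minor-closed class is \emph{proper} if it omits some graph. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

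Section~\ref{sec:general} contains one upper bound and one construction, both valid for arbitrary graphs. We apply them to Theorem~\ref{thm:planar} in Section~\ref{sec:planar} and to Theorem~\ref{thm:minor} in Section~\ref{sec:minor}. The two propositions are proved in Section~\ref{sec:line}, and Section~\ref{sec:open} discusses what is left open.

\section{General bounds} \label{sec:general}

Let $I(G)$ be the simplicial complex of independent sets of $G$. Let $\eta(G)$ be the least $j \geq 0$ for which the reduced homology group $\widetilde{H}_{j-1}(I(G);\mathbb{Q})$ is non-zero, and put $\eta(G) = \infty$ if there is no such $j$. The graph with no vertices has $\eta = 0$. A graph with an isolated vertex has $\eta = \infty$, since its complex is a cone. We use the topological Hall theorem of Aharoni and Haxell, in the homological form due to Meshulam, and a recursion of Meshulam.

\begin{theorem}[\cite{AH, Mesh1, Mesh2}] \label{thm:Hall}
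Let $V_1, \ldots, V_m$ be a partition of $V(G)$. If $\eta\left(G\left[\bigcup_{i \in J} V_i\right]\right) \geq |J|$ for every $J \subseteq [m]$, then there is an independent transversal.
\end{theorem}

\begin{theorem}[\cite{Mesh2}] \label{thm:Meshulam}
For every edge $e$ of a graph $G$,
$$
\eta(G) \geq \min\{\eta(G-e), \; \eta(G*e)+1\}.
$$
\end{theorem}

Iterating this recursion is a standard way of bounding $\eta$ (see~\cite{ABZ}), and Dao and Schweig~\cite{DS} use a similar induction over hereditary classes to bound projective dimensions. Our version tolerates a few steps that remove too many vertices.

\begin{lem} \label{lem:upper}
Let $s \geq 1$ and $D \geq 0$ be integers, let $F$ be a graph with at least one edge, and let $G$ be a graph with $D \nu_F(G) < s$. Suppose that every non-empty subgraph $H$ of $G$ without isolated vertices has an edge $e$ such that
\begin{description}
\item[(a)] $|N_H[e]| \leq s$, or
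\item[(b)] $|N_H[e]| \leq s+D$ and the set $N_H[e]$ spans a copy of $F$ in $H$.
\end{description}
Then every partition of $V(G)$ into parts of size at least $s$ has an independent transversal.
\end{lem}

\begin{proof}
We show by induction on $v(H)+e(H)$ that every subgraph $H$ of $G$ satisfies
\begin{equation} \label{eq:eta}
s \, \eta(H) \geq v(H) - D \nu_F(H).
\end{equation}
This is clear if $H$ is empty or has an isolated vertex. Otherwise choose $e$ as in the hypothesis. Since $\nu_F(H-e) \leq \nu_F(H)$, induction gives $s\,\eta(H-e) \geq v(H) - D\nu_F(H)$. It also gives
$$
s\,(\eta(H*e)+1) \geq v(H) - |N_H[e]| + s - D\nu_F(H*e).
$$
The right-hand side is at least $v(H) - D\nu_F(H)$. In case (a) this is immediate, and in case (b) it follows from $\nu_F(H*e) \leq \nu_F(H)-1$. Theorem~\ref{thm:Meshulam} now yields~\eqref{eq:eta}.

If $H$ is induced by a union of $j$ parts, then~\eqref{eq:eta} gives $s\,\eta(H) > sj - s$, and so $\eta(H) \geq j$. Hence Theorem~\ref{thm:Hall} applies.
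\end{proof}

For the lower bounds we use the construction of Haxell and Wdowinski~\cite{HW}. We give the argument in the form that we need.

\begin{lem} \label{lem:lower}
Let $q \geq 1$, and let $U_0, \ldots, U_q$ be a partition of the vertices of a graph $F$ with no independent transversal. Let $s$ be an integer such that $qs < v(F)$ and $1 \leq |U_0| \leq |U_i| \leq s$ for all $i$. Then some disjoint union of copies of $F$ has a partition into parts of size at least $s$ with no independent transversal.
\end{lem}

\begin{proof}
Put $b = \sum_{i=1}^q (s - |U_i|) = qs - v(F) + |U_0|$, so that $b < |U_0|$. Starting from $F$, we maintain a disjoint union of copies of $F$ and a partition of it with no independent transversal, in which every part has size at least $|U_0|$.

Suppose that some part $P$ has fewer than $s$ vertices. Add a new copy of $F$, with parts $U'_0, \ldots, U'_q$. Dissolve $P$ by using $b$ of its vertices to bring each of $U'_1, \ldots, U'_q$ up to size $s$, and adding the rest to $U'_0$. The last part then has $|U_0| + |P| - b > |P|$ vertices.

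An independent transversal of the new partition cannot represent all $q+1$ new parts inside the new copy of $F$. It must therefore contain a vertex of $P$, and hence an independent transversal of the old partition, which is impossible. Each step decreases the sum of $\max\{0, s-|Q|\}$ over all parts $Q$, so the process ends with the required partition.
\end{proof}

If $1 \leq r \leq \Delta$, then Lemma~\ref{lem:lower} applies to the two sides of $K_{r,\Delta}$, with $q=1$ and $s = \Delta+r-1$. Consequently,
\begin{equation} \label{eq:lower}
p(\cG,\Delta) \geq \Delta + r \quad \textrm{if } \cG \textrm{ contains all disjoint unions of copies of } K_{r,\Delta}.
\end{equation}

\section{Independent transversals in planar graphs} \label{sec:planar}

We pass from graphs with no $K_{3,3}$ minor to planar graphs by a theorem of Wagner.

\begin{theorem}[\cite{Wagner}] \label{thm:Wagner}
Every graph with at least three vertices and no $K_{3,3}$ minor is a spanning subgraph of a graph built from pieces, each a maximal planar graph on at least three vertices or a copy of $K_5$, by starting with one piece and repeatedly pasting a new piece along an edge.
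\end{theorem}

The next lemma belongs to the family of light edge theorems, which goes back to Lebesgue~\cite{Lebesgue} and Kotzig~\cite{Kotzig}. As in their work, the proof distributes Euler's formula over the graph. By~\eqref{eq:union}, triangles at an edge work in our favour, and this is what allows $\Delta$ to be as small as $7$.

\begin{lem} \label{lem:planar}
Let $G$ be a graph with at least one edge, maximum degree at most $\Delta$, and no $K_{3,3}$ minor. Let $s = \Delta+2$ if $\Delta \geq 7$, and $s = \Delta+3$ otherwise. Then $|N_G[e]| \leq s$ for some edge $e$.
\end{lem}

\begin{proof}
Assume that $|N_G[e]| > s$ for every edge $e$, and discard all isolated vertices. By~\eqref{eq:union}, every vertex has degree at least $3$. In particular $\Delta \geq 3$.

The last piece in Theorem~\ref{thm:Wagner} gives a set $B$ of at least three vertices and a set $Z \subseteq B$ of at most two vertices, such that all neighbours of $B \setminus Z$ lie in $B$, and either $G[B]$ is planar or $|B|=5$. Call the vertices of $B \setminus Z$ \emph{inner}. An inner vertex has at least three neighbours, so some edge $e$ joins two inner vertices. Since $N_G[e] \subseteq B$, we have $|B| > s \geq 5$. Hence $G[B]$ is planar.

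Let $H$ be a component of $G[B]$ that contains an inner vertex, and embed it in the plane. It has at least four vertices, so every face has length at least $3$. For an edge $e$ of $H$, let $f_1(e)$ and $f_2(e)$ be the lengths of the faces on its two sides, and let $\tau(e) \in \{0,1,2\}$ be the number of these lengths that equal $3$. Since $H$ is not a triangle, the ends of $e = uv$ have at least $\tau(e)$ common neighbours. Therefore
\begin{equation} \label{eq:degrees}
d_G(u) + d_G(v) \geq s + 1 + \tau(e)
\qquad \textrm{and} \qquad
\frac{1}{f_1(e)} + \frac{1}{f_2(e)} \leq \frac12 + \frac{\tau(e)}{12}.
\end{equation}

Put $w(u) = 1/d_G(u)$ if $u$ is inner, and $w(u) = 0$ if $u \in Z$. Give each edge $e = uv$ of $H$ the charge
$$
x(e) = w(u) + w(v) + \frac{1}{f_1(e)} + \frac{1}{f_2(e)} - 1.
$$
Inner vertices have the same degree in $H$ as in $G$, so Euler's formula gives
\begin{equation} \label{eq:Euler}
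\sum_{e \in E(H)} x(e) = 2 - |Z \cap V(H)|.
\end{equation}
We will show that, possibly after moving some charge, every edge has non-positive charge and every edge meeting $Z$ has negative charge. This contradicts~\eqref{eq:Euler}, whether or not $H$ meets $Z$.

Write $\tau = \tau(e)$. By~\eqref{eq:degrees}, each inner end of $e$ has degree at least $3+\tau$. So if $e$ meets $Z$, then
\begin{equation} \label{eq:boundary}
x(e) \leq \frac{1}{3+\tau} + \frac{\tau}{12} - \frac12 \leq -\frac{2}{15}.
\end{equation}
It remains to consider the edges $e = uv$ with two inner ends.

\begin{description}
\item[Case 1:] $\Delta \leq 6$. Here $s = \Delta+3$, so both ends have degree at least $4+\tau$. Thus
$$
x(e) \leq \frac{2}{4+\tau} + \frac{\tau}{12} - \frac12.
$$
For $\tau = 0,1,2$ the right-hand side equals $0$, $-1/60$ and $0$, respectively.

\item[Case 2:] $\Delta \geq 8$. Both degrees lie in $[3+\tau, \Delta]$, and their sum is at least $\Delta+3+\tau$. By convexity, $w(u) + w(v) \leq 1/\Delta + 1/(3+\tau)$. Hence
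\begin{equation} \label{eq:large}
x(e) \leq
\begin{cases}
1/\Delta - 1/6 & \textrm{if } \tau \leq 1, \\
1/\Delta - 2/15 & \textrm{if } \tau = 2,
\end{cases}
\end{equation}
and both bounds are negative.

\item[Case 3:] $\Delta = 7$. The estimate~\eqref{eq:large} remains valid, so $x(e) < 0$ if $\tau \leq 1$. If $\tau = 2$, the two degrees sum to at least $12$. When both are at least $6$ we have $x(e) \leq 0$. Otherwise they are $7$ and $5$, and $x(e) = 1/105$; call such an edge \emph{bad}.

Let $uv$ be bad, with $d_G(u) = 7$ and $d_G(v) = 5$. For each of the two triangular faces $uvz$, move a charge of $1/210$ from $uv$ to $uz$. If $z$ is inner, then~\eqref{eq:degrees} applied to $vz$ gives $d_G(z) \geq 6$, and so
$$
x(uz) \leq \frac17 + \frac16 + \frac23 - 1 = -\frac{1}{42}.
$$
If $z \in Z$, the same bound follows from~\eqref{eq:boundary}. In particular, bad edges receive nothing and end with charge $0$. An edge receives charge only from the other edges of its triangular faces, and hence at most four times. Since $4/210 < 1/42$, every edge that receives charge remains negative.
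\end{description}
In each case we reach the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Planar graphs have no $K_{3,3}$ minor. So if $G \in \cG$ has maximum degree at most $\Delta$, then Lemma~\ref{lem:planar} applies to each of its subgraphs that has an edge. Lemma~\ref{lem:upper}, with $D=0$ and $F = K_2$, gives the upper bounds. Disjoint unions of copies of $K_{2,\Delta}$ are planar, so~\eqref{eq:lower} gives the lower bound.
\end{proof}

\section{Independent transversals in minor-closed classes} \label{sec:minor}

By a theorem of Mader~\cite{Mader}, for every proper minor-closed class $\cG$ there is a positive integer $c$ such that $e(G) \leq c\,v(G)$ for all $G \in \cG$. The following lemma takes the place of Euler's formula. Its proof adapts a counting argument of Ossona de Mendez, Oum and Wood~\cite{OOW}.

\begin{lem} \label{lem:minor}
Let $\cG$ and $c$ be as above, let $r$ and $t$ be positive integers, and put $D = 2c(1 + c + t4^c)$. Call a vertex \emph{small} if its degree is at most $D$. Then every non-empty graph $H \in \cG$ contains one of the following:
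\begin{description}
\item[(1)] a vertex of degree at most $r$;
\item[(2)] two adjacent small vertices;
\item[(3)] a set of $r+1$ vertices with at least $t$ small common neighbours.
\end{description}
\end{lem}

\begin{proof}
Assume that none of these occurs. Let $S$ be the set of small vertices and let $L = V(H) \setminus S$. Each vertex of $S$ has at least $r+1$ neighbours, all of them in $L$. In particular, $L$ is non-empty.

Choose a maximal set $S' \subseteq S$ whose vertices can each be assigned a pair of their neighbours, with no pair used twice. The assigned pairs form a graph $M$ on $L$. Since $H$ contains a subdivision of $M$, we have $M \in \cG$, and so $|S'| = e(M) \leq c|L|$.

Every non-empty subgraph of $M$ has a vertex of degree at most $2c$, and such a vertex lies in at most $4^c$ cliques of that subgraph. Deleting these vertices one at a time shows that $M$ has at most $4^c|L|$ non-empty cliques. By maximality of $S'$, the neighbourhood of any vertex of $S \setminus S'$ is a clique of $M$, so it contains a clique of size $r+1$. Since (3) fails, each such clique arises from fewer than $t$ vertices. Thus $|S \setminus S'| \leq t4^c|L|$. Altogether,
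$$
D|L| < \sum_{u \in L} d_H(u) \leq 2c\,v(H) \leq 2c(1 + c + t4^c)|L| = D|L|,
$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $r = r(\cG)$. By its maximality, there is a $t \geq 1$ such that $F = K_{r+1,t}$ satisfies $\nu_F(G) < t$ for every $G \in \cG$. Let $D$ be as in Lemma~\ref{lem:minor}, let $\Delta \geq \max\{r, (t+1)D\}$, and put $s = \Delta + r$. By~\eqref{eq:lower}, we have $p(\cG,\Delta) \geq s$.

For the upper bound, let $G \in \cG$ have maximum degree at most $\Delta$. Then $D\nu_F(G) < s$. Let $H$ be a non-empty subgraph of $G$ without isolated vertices, and apply Lemma~\ref{lem:minor} to it. In case (1), any edge $e$ at the given vertex satisfies $|N_H[e]| \leq \Delta + r = s$. In case (2), the edge $e$ joining the two vertices satisfies $|N_H[e]| \leq 2D \leq s$.

In case (3), let $e = uv$, where $u$ is one of the $r+1$ vertices and $v$ is one of their small common neighbours. Then $|N_H[e]| \leq \Delta + D \leq s + D$. All $r+1$ vertices are adjacent to $v$, and all their common neighbours are adjacent to $u$. Hence $N_H[e]$ spans a copy of $F$.

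The hypotheses of Lemma~\ref{lem:upper} therefore hold, and $p(\cG,\Delta) \leq s$.
\end{proof}

\section{Independent transversals in line graphs} \label{sec:line}

\begin{proof}[Proof of Proposition~\ref{prop:C4}]
Label the vertices of $C_7$ cyclically by $\mathbb{Z}_7$. Its independent triples are the sets $\{i, i+2, i+4\}$, and each of these has two elements in one of
$$
\{0,2\}, \qquad \{4,6\}, \qquad \{1,3,5\}.
$$
Obtain $F$ from $C_7$ by replacing each vertex by a clique of size $m$ and joining consecutive cliques completely. Equivalently, $F$ is the line graph of a $7$-cycle with all edges of multiplicity $m$. It is $(3m-1)$-regular. An induced $C_4$ could not use two vertices of one clique, as they have the same closed neighbourhood, so $F$ has no induced $C_4$.

The three sets above give a partition of $V(F)$ into parts of sizes $2m$, $2m$ and $3m$ with no independent transversal. The integer $s = \lceil 7m/2 \rceil - 1$ satisfies $s \geq 3m$ and $2s < 7m$. Lemma~\ref{lem:lower} with $q=2$ completes the proof.
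\end{proof}

For the second proposition we need the Hall theorem of Aharoni, Berger and Meshulam. Call a non-negative weighting $\lambda$ of the edges of a hypergraph $\cF$ \emph{dominating} if $\sum_{E \in \cF} \lambda(E) |E \cap E'| \geq 1$ for all $E' \in \cF$. The least total weight of a dominating weighting is the \emph{fractional width} $w^*(\cF)$.

\begin{theorem}[\cite{ABM}] \label{thm:ABM}
Hypergraphs $\cF_1, \ldots, \cF_m$ have a system of disjoint representatives provided that $w^*\left(\bigcup_{i \in J} \cF_i\right) > |J| - 1$ for all $J \subseteq [m]$.
\end{theorem}

Gilboa and Hefetz~\cite{GH} verify this condition by summing the constraints and bounding $\sum_{E'} |E \cap E'|$. We use a weighted form of that count; related weightings appear in~\cite{ABJ}. The example in part (i) modifies a construction with stars from~\cite{ABJ}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
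For (i), take $k^2d$ pairwise disjoint $k$-sets, called \emph{centres}. Through each vertex of each centre put $d$ further edges, called \emph{petals}, each with $k-1$ new vertices. This hypergraph is linear. Petals have $\ell = d$ and centres have $\ell = kd$. Let all the centres form one part, and for each centre let its $kd$ petals form another part. The parts have the required sizes. Any centre meets all of its own petals, so there is no system of disjoint representatives.

For (ii), fix $J \subseteq [m]$, let $\cF = \bigcup_{i \in J} \cF_i$, and put $\alpha(E') = 1/|\cF_i|$ for $E' \in \cF_i$. Let $E \in \cF$. Linearity gives $\sum_{E' \in \cF} |E \cap E'| \leq \ell(E) + k$, and by assumption $\alpha(E') \leq 1/(\ell(E)+k)$ whenever $E'$ meets $E$. Hence every dominating weighting $\lambda$ of $\cF$ satisfies
$$
|J| = \sum_{E' \in \cF} \alpha(E') \leq \sum_{E \in \cF} \lambda(E) \sum_{E' \in \cF} \alpha(E') |E \cap E'| \leq \sum_{E \in \cF} \lambda(E).
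$$
So $w^*(\cF) \geq |J|$, and Theorem~\ref{thm:ABM} applies.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:open}

\noindent \textbf{The degrees four, five and six.} We expect Conjecture~\ref{conj:ABJ} to hold for these degrees as well. It cannot be obtained by improving Lemma~\ref{lem:planar}. The cuboctahedron, the icosahedron and the pentakis dodecahedron have maximum degrees $4$, $5$ and $6$, respectively, and in each of them every edge $e$ satisfies $|N[e]| \geq \Delta+3$. A proof along our lines would have to show that the one extra vertex lost at such an edge is recovered at a later step of the recursion.

\bigskip

\noindent \textbf{Excluded subgraphs.} Theorem~\ref{thm:minor} shows that, in a minor-closed class, the threshold is eventually determined by complete bipartite subgraphs alone. Is $p(\cG,\Delta) \leq \Delta + O(t)$ when $\cG$ is the class of all graphs with no $K_{t,t}$ subgraph? By~\eqref{eq:lower}, the additive term would have to be at least $t-1$.

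\bigskip

\noindent \textbf{Graphs with no induced $C_4$.} For this class, Proposition~\ref{prop:C4} and~\eqref{eq:Haxell} place $p(\cG,\Delta)/\Delta$ between $7/6 - o(1)$ and $2$. We do not know whether $7/6$ is the correct constant.

\end{document}
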